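# Sinkhorn's algorithm converges at the optimal rate when one marginal is log-concave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sinkhorn's algorithm for the quadratic cost on $\mathbb R^d$ with regularization $\varepsilon$. Suppose one marginal is strongly log-concave up to a bounded factor and the other is an arbitrary sub-Gaussian measure. We prove that, for every $\varepsilon>0$, each iteration contracts the relative entropy to the optimal plan by a factor $1-c\min(\varepsilon,1)$, with $c$ explicit and dimension-free. The same holds for any log-concave marginal when the other marginal satisfies the conjugate tail bound. The second marginal needs no density, curvature or connectedness. Examples show that the order in $\varepsilon$ is optimal, that sub-Gaussianity cannot be replaced by any weaker tail condition, and that two sub-Gaussian marginals do not suffice for exponential convergence.

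## 1. Introduction

Write $H$ for relative entropy, $J(\nu,\nu')=H(\nu|\nu')+H(\nu'|\nu)$, and $\mathcal P_2$ for the probability measures on $\mathbb R^d$ with finite second moment. Call a probability measure *Gibbs* if it has the form $e^{x\cdot y/\varepsilon}m_1(dx)m_2(dy)$ with $m_1,m_2$ $\sigma$-finite. Any two probability measures $\mu,\nu$ have a unique Gibbs coupling $\pi^\star=\pi_{\mu,\nu}$. For $\mu,\nu\in\mathcal P_2$, it is the coupling that minimizes
$$\int \tfrac12|x-y|^2\,d\pi+\varepsilon H(\pi|\mu\otimes\nu).$$

Sinkhorn's algorithm starts from a Gibbs measure $\pi^0$ equivalent to $\mu\otimes\nu$ and sets
$$\pi^{n+1/2}=\frac{d\mu}{d\mu_n}(x)\,\pi^n,\qquad \pi^{n+1}=\frac{d\nu}{d\nu_n}(y)\,\pi^{n+1/2}.$$
Here $\mu_n$ is the first marginal of $\pi^n$ and $\nu_n$ is the second marginal of $\pi^{n+1/2}$. We measure the error by
$$\delta_n=H(\pi^\star|\pi^n)$$
and always assume $\delta_0<\infty$. The *standard initialization* is $\pi^0\propto e^{-|x-y|^2/2\varepsilon}\mu\otimes\nu$. It has $\delta_0\le\frac1{2\varepsilon}\iint|x-y|^2d\mu\,d\nu$.

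The basic questions are when $\delta_n$ decays exponentially, and how the rate depends on $\varepsilon$.

### Previous results

For bounded costs, Hilbert's projective metric gives the rate $1-e^{-O(1/\varepsilon)}$ [8]. For sub-Gaussian marginals, Ghosal and Nutz [9] proved polynomial decay in $n$.

Conforti, Durmus and Greco [4] gave the first exponential bounds for unbounded costs and marginals. They assume that both marginals are asymptotically log-concave and that $\varepsilon$ is large. Eckstein [7] allows every $\varepsilon$ when both marginals have tails strictly lighter than Gaussian, with exponential dependence on $\varepsilon$. Semigroup methods are surveyed in [5]. The best known rates come from two papers.

* **Chizat, Delalande and Vaškevičius [3]** treat compactly supported marginals. They obtain $1-\Theta(\varepsilon)$ if $\mu$ is log-concave. If $\mu$ has a density bounded above and below on a convex body, they obtain $1-\Theta(\varepsilon^2)$, improving to $1-\Theta(\varepsilon)$ after an unspecified time. They also show that Gaussian marginals allow nothing better than $1-\Theta(\varepsilon)$.

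* **Chiarini, Conforti, Greco and Tamanini [2]** allow unbounded marginals. Suppose $\nu$ satisfies Talagrand's inequality
$$W_2^2(\lambda,\nu)\le2\tau H(\lambda|\nu)\quad\text{for all }\lambda.\tag{T}$$
For $\alpha$-strongly log-concave $\mu$ and small $\varepsilon$, their rate is $1-\varepsilon^2/(\varepsilon^2+\tau/\alpha)$. For weakly log-concave $\mu$ it is also $1-\Theta(\varepsilon^2)$. If $\mu$ is strongly log-concave and in addition $\nu=e^{-U}dy$ with $\nabla^2U\le\beta$, they obtain $1-\varepsilon/(\varepsilon+\tau\sqrt{\beta/\alpha})$, asymptotically or for suitable initializations. They also treat other costs, and some heavier tails through generalized transport inequalities.

### Results

Let $\sigma(\nu)$ be the least $\sigma$ such that
$$\int e^{t(f-\int f d\nu)}d\nu\le e^{\sigma^2t^2/2}$$
for all real $t$ and all 1-Lipschitz $f$. It is finite exactly when $\nu$ is sub-Gaussian, meaning $\int e^{c|y|^2}d\nu<\infty$ for some $c>0$ [6]. It is at most $\sqrt\tau$ under (T), and at most $R$ if $\nu$ is supported in a ball of radius $R$.

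**Assumption.** There are $M\ge1$ and a probability measure $\mu_0=e^{-V}dx$, with $V:\mathbb R^d\to(-\infty,\infty]$ convex, such that $M^{-1}\mu_0\le\mu\le M\mu_0$. Moreover, one of the following holds.

* **(A)** $V-\frac\alpha2|x|^2$ is convex for some $\alpha>0$, and $\nu$ is sub-Gaussian. In this case put $\kappa=\sigma(\nu)/\sqrt\alpha$.
* **(B)** There are $\kappa>0$ and Borel functions $a,b:\mathbb R^d\to[0,\infty]$ with
$$|x\cdot y|\le\kappa\,(a(x)+b(y)),\qquad\int e^a\,d\mu_0\le e,\qquad\int e^b\,d\nu\le e.$$

**Theorem 1.** *Under the Assumption, for every $\varepsilon>0$, every initialization and every $n\ge1$,*
$$\delta_{n+1}\le\Big(1-\frac1{10^4M^5}\cdot\frac{\varepsilon}{\varepsilon+\kappa}\Big)\delta_n .$$

To our knowledge, even exponential convergence for all $\varepsilon$ was open when $\mu$ is Gaussian and $\nu$ is a general sub-Gaussian measure. The theorem also covers the following cases.

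1. **The whole class of [4].** Suppose $\mu=e^{-U}dx$ with $U\in C^1$ and
$$(\nabla U(x)-\nabla U(z))\cdot(x-z)\ge\alpha_0|x-z|^2-L|x-z|.$$
Integration gives $U(x)\ge U(z)+\nabla U(z)\cdot(x-z)+\frac{\alpha_0}2|x-z|^2-L|x-z|$. Hence the $\frac{\alpha_0}2$-strongly convex function
$$x\mapsto\sup_z\big\{U(z)+\nabla U(z)\cdot(x-z)+\tfrac{\alpha_0}4|x-z|^2\big\}$$
lies between $U$ and $U+L^2/\alpha_0$. So (A) holds for every sub-Gaussian $\nu$, with $\alpha=\alpha_0/2$ and $M=e^{L^2/\alpha_0}$.

2. **Conjugate tails.** Suppose $\int e^{(|x|/R)^p}d\mu_0\le e$ and $\int e^{(|y|/R')^q}d\nu\le e$, with $1/p+1/q=1$. Then (B) holds with $\kappa=RR'$. An infinite exponent is allowed and means bounded support. In particular, every log-concave $\mu$ is covered when $\nu$ has bounded support.

3. **Compact supports.** After translating the marginals, (B) holds with $\kappa$ equal to the oscillation of $x\cdot y$ on the supports. Thus the eventual linear rate of [3] for bounded densities holds from the start.

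Theorem 1 follows from a stability estimate in which the perturbed marginal is arbitrary.

**Theorem 2.** *Under the Assumption, every probability measure $\nu'$ satisfies*
$$H(\pi_{\mu,\nu}|\pi_{\mu,\nu'})\le7200\,M^5\Big(1+\frac\kappa\varepsilon\Big)J(\nu,\nu').$$

For strongly log-concave $\mu$ there is also an estimate with small constants.

**Theorem 3.** *Let $\mu$ be $\alpha$-strongly log-concave. For all $\nu,\nu'\in\mathcal P_2$,*
$$H(\pi_{\mu,\nu}|\pi_{\mu,\nu'})\le H(\nu|\nu')+\frac1\varepsilon\sqrt{\frac{2H(\nu|\nu')}\alpha}\;W_2(\nu,\nu').\tag{1}$$
*If $\nu\in\mathcal P_2$ satisfies* (T)*, then for every $\varepsilon>0$, every initialization and every $n\ge1$,*
$$\delta_{n+1}\le\Big(1-\frac\varepsilon{\varepsilon+\sqrt{\tau/\alpha}}\Big)\delta_n.\tag{2}$$

This replaces the $\varepsilon^2$ of [2] by $\varepsilon$ under the same hypotheses. It also implies their linear rate quoted above, since $\tau\beta\ge1$ by the Cramér–Rao inequality.

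The last theorem shows that the rate is optimal and that natural weakenings of the hypotheses fail.

**Theorem 4.** *Let $d=1$. In* (b)–(d)*, use the standard initialization.*

(a) *For $\mu=N(0,1/\alpha)$ and $\nu=N(0,\sigma^2)$, some initialization has $\delta_n>0$ and $\delta_{n+1}\ge(1-2\varepsilon/\kappa)\delta_n$ for all $n\ge1$, where $\kappa=\sigma/\sqrt\alpha$.*

(b) *Let $\mu=N(0,1)$ and $0\le\Theta(r)=o(r^2)$ as $r\to\infty$. There is $\nu\in\mathcal P_2$ with $\int e^{\Theta(|y|)}d\nu<\infty$ such that $\delta_n^{1/n}\to1$ for every $\varepsilon>0$.*

(c) *There is a sub-Gaussian measure $\mu=\nu$ such that $\delta_n^{1/n}\to1$ for every $\varepsilon\le1/12$.*

(d) *For each $s\in(0,1)$, there are a compactly supported $\mu$ satisfying a Poincaré inequality and a two-point $\nu$ such that $\liminf_n\delta_n^{1/n}\ge1-32\varepsilon^{1+s}$ for every $\varepsilon>0$.*

By (a), the gap in (2) is optimal within a factor 2 as $\varepsilon\to0$. By (c), the polynomial decay in [9] cannot be upgraded to exponential decay. It was conjectured in [3, Remark 3.1] that a Poincaré inequality for $\mu$ suffices for the results of that paper. Part (d) shows that it does not suffice for the linear rate.

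### Method

We first prove a stability inequality with an additive constant, which by itself says nothing near the optimum. We then remove the constant. The key observation is that, when the first marginal is log-concave, *the logarithm of the second marginal is a pointwise concave function of the dual potential*. This lets us amplify a slow mode until it moves a fixed amount of mass, and at that scale the crude inequality rules it out. No regularity of the potentials is used.

This is in the spirit of E. Milman's principle that concentration and convexity imply a spectral gap [14]. The Prékopa–Leindler inequality was applied to the integrated dual functional in [3]. Deducing convergence from entropic stability follows [2].

## 2. Preliminaries

We use two known facts.

* The Gibbs coupling exists, is unique, and is weakly continuous in its marginals [10, Theorems 1.3 and 1.4].
* For marginals in $\mathcal P_2$, it is the unique entropic optimizer. Its density with respect to $\mu\otimes\nu$ is $e^{(x\cdot y-\varphi(x)-\psi(y))/\varepsilon}$, with $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$ [15, Theorem 4.2].

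We also use the entropy inequality $\int f\,d\lambda\le H(\lambda|\nu)+\log\int e^f d\nu$.

**From stability to convergence.** The chain rule gives
$$\delta_n=H(\mu|\mu_n)+\delta_{n+1/2},\qquad\delta_{n+1/2}=H(\nu|\nu_n)+\delta_{n+1}.$$
For $n\ge1$, the second marginal of $\pi^n$ is $\nu$, so $H(\nu_n|\nu)\le H(\pi^{n+1/2}|\pi^n)=H(\mu|\mu_n)$. Also $\pi^{n+1/2}$ is Gibbs, so it equals $\pi_{\mu,\nu_n}$. Therefore
$$J(\nu,\nu_n)\le\delta_n-\delta_{n+1},\qquad\delta_{n+1}=H(\pi_{\mu,\nu}|\pi_{\mu,\nu_n})-H(\nu|\nu_n).$$
A bound $\delta_{n+1}\le\Lambda J(\nu,\nu_n)$ thus implies $\delta_{n+1}\le(1-\frac1{1+\Lambda})\delta_n$. So Theorem 2 implies Theorem 1.

Under (T) we have $\nu_n\in\mathcal P_2$, and (1) gives
$$\delta_{n+1}\le\frac{2\sqrt{\tau/\alpha}}\varepsilon\sqrt{H(\nu|\nu_n)H(\nu_n|\nu)}\le\frac{\sqrt{\tau/\alpha}}\varepsilon J(\nu,\nu_n).$$
So (1) implies (2).

**Normalization.** In Sections 3–6 we take $\varepsilon=1$. This is achieved by $y\mapsto y/\varepsilon$, which replaces $\kappa$ by $\kappa/\varepsilon$. In the strongly log-concave case we also take $\alpha=1$, using $(x,y)\mapsto(\sqrt\alpha\,x,y/\sqrt\alpha)$.

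For $\eta,\zeta\in\mathcal P_2$, define
$$C(\eta,\zeta)=\max_{\gamma\in\Pi(\eta,\zeta)}\Big\{\int x\cdot y\,d\gamma-H(\gamma|\eta\otimes\zeta)\Big\},$$
where $\Pi$ denotes the set of couplings. The maximum is finite and is attained at $\pi_{\eta,\zeta}$.

## 3. Proof of Theorem 3

**Lemma 5.** *Let $\mu,\lambda,\beta\in\mathcal P_2$ with $H(\beta|\lambda)<\infty$. Let $\rho$ be the first marginal of $\hat\pi=\frac{d\beta}{d\lambda}(y)\,\pi_{\mu,\lambda}$. Then $H(\rho|\mu)\le H(\beta|\lambda)$. If $\rho\in\mathcal P_2$, then*
$$H(\pi_{\mu,\beta}|\pi_{\mu,\lambda})\le H(\beta|\lambda)+C(\rho,\beta)-C(\rho,\lambda)-C(\mu,\beta)+C(\mu,\lambda).$$

*Proof.* Write $\pi=\pi_{\mu,\lambda}$, with potentials $\varphi,\psi$. Since $H(\hat\pi|\pi)=H(\beta|\lambda)$, the first claim is data processing.

Next we check that $\varphi\in L^1(\rho)$ and $\psi\in L^1(\beta)$. Jensen's inequality in $\varphi(x)=\log\int e^{x\cdot y-\psi}d\lambda$ bounds $\varphi$ below by an affine function, and likewise $\psi$. Moreover, $(\varphi+\psi-x\cdot y)_+$ is the negative part of $\log\frac{d\hat\pi}{d(\mu\otimes\beta)}$, so it is $\hat\pi$-integrable. Together these give the claimed integrability.

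For $\eta\in\{\mu,\rho\}$, $\zeta\in\{\lambda,\beta\}$ and $\gamma\in\Pi(\eta,\zeta)$, we therefore have
$$H(\gamma|\pi)=H(\gamma|\eta\otimes\zeta)-\int x\cdot y\,d\gamma+A(\eta)+B(\zeta),$$
where $A(\eta)=H(\eta|\mu)+\int\varphi\,d\eta$ and $B(\zeta)=H(\zeta|\lambda)+\int\psi\,d\zeta$ are finite. The minimum over $\gamma$ is
$$D(\eta,\zeta):=H(\pi_{\eta,\zeta}|\pi)=A(\eta)+B(\zeta)-C(\eta,\zeta).$$
Hence the four $C$-terms in the statement add up to $D(\mu,\beta)+D(\rho,\lambda)-D(\mu,\lambda)-D(\rho,\beta)$. Now use $D(\mu,\lambda)=0$, $D(\rho,\lambda)\ge0$ and $D(\rho,\beta)\le H(\hat\pi|\pi)$. ∎

Let $m_{\eta,\nu}(y)$ be the conditional mean of $x$ given $y$ under $\pi_{\eta,\nu}$. The next lemma is an entropic version of Kolesnikov's two-map Talagrand inequality (see [11, Lemma 2.2]). Its proof uses Prékopa–Leindler in the manner of [1]. Related stability estimates for unregularized potentials appear in [13, 16].

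**Lemma 6.** *Let $\mu=e^{-V}dx$ be 1-strongly log-concave. For $\rho,\nu\in\mathcal P_2$,*
$$\int|m_{\rho,\nu}-m_{\mu,\nu}|^2d\nu\le2H(\rho|\mu).$$

*Proof.* Assume $H(\rho|\mu)<\infty$. Let $\psi_0,\psi_1$ be the second potentials of $\pi_{\mu,\nu}$ and $\pi_{\rho,\nu}$. For $t\in[0,1]$, set $\psi_t=(1-t)\psi_0+t\psi_1$ and
$$\varphi_t(x)=\log\int e^{x\cdot y-\psi_t(y)}\nu(dy)\in(-\infty,\infty],\qquad k_t(x,y)=e^{x\cdot y-\varphi_t(x)-\psi_t(y)}.$$
Then $Z_t(y)=\int k_t(x,y)\mu(dx)$ satisfies $\int Z_t\,d\nu\le1$. The conditional laws of $x$ given $y$ under the two plans are $k_0(\cdot,y)\mu$ and $k_1(\cdot,y)\rho$.

Fix $t\in(0,1)$ and $y,\theta\in\mathbb R^d$, and put $f_t=k_t(\cdot,y)e^{-V}$. For $x_t=(1-t)x_0+tx_1$, Hölder's inequality gives $\varphi_t(x_t)\le(1-t)\varphi_0(x_0)+t\varphi_1(x_1)$. By strong convexity of $V$,
$$\begin{aligned}f_t(x_t)&\ge f_0(x_0)^{1-t}f_1(x_1)^t\,e^{t(1-t)|x_1-x_0|^2/2}\\&\ge e^{-t(1-t)|\theta|^2/2}\big(e^{-t\theta\cdot x_0}f_0(x_0)\big)^{1-t}\big(e^{(1-t)\theta\cdot x_1}f_1(x_1)\big)^t.\end{aligned}\tag{3}$$
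Let $\ell(y)=\int\log\frac{d\rho}{d\mu}(x)\,k_1(x,y)\rho(dx)$, so that $\int\ell\,d\nu=H(\rho|\mu)$. For $\nu$-a.e. $y$, Jensen's inequality gives
$$\log\int e^{-t\theta\cdot x}f_0\,dx\ge-t\,\theta\cdot m_{\mu,\nu}(y),$$
$$\log\int e^{(1-t)\theta\cdot x}f_1\,dx\ge(1-t)\,\theta\cdot m_{\rho,\nu}(y)-\ell(y).$$
Apply the Prékopa–Leindler inequality to (3), with $\theta=m_{\rho,\nu}(y)-m_{\mu,\nu}(y)$. This yields
$$Z_t(y)-1\ge\log Z_t(y)\ge\tfrac12t(1-t)\,|m_{\rho,\nu}(y)-m_{\mu,\nu}(y)|^2-t\,\ell(y).$$
Integrate against $\nu$, divide by $t$, and let $t\downarrow0$. ∎

*Proof of* (1). Assume $H(\nu|\nu')<\infty$, and take $\rho$ from Lemma 5 with $\beta=\nu$ and $\lambda=\nu'$. Since $\mu$ is sub-Gaussian and $H(\rho|\mu)<\infty$, we have $\rho\in\mathcal P_2$.

Let $U=(Y_0,Y_1)$ be a $W_2$-optimal coupling of $\nu'$ and $\nu$. For $t\in\mathbb R$, let $\zeta_t$ be the law of $Y_t=(1-t)Y_0+tY_1$. For $\eta\in\{\mu,\rho\}$,
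$$C(\eta,\zeta_t)=\max\{\mathbb E[X\cdot Y_t]-I(X;U)\},$$
where $I$ is mutual information and the maximum is over couplings of $X\sim\eta$ with $U$. Indeed $I(X;U)\ge I(X;Y_t)$, and the value $C(\eta,\zeta_t)$ is attained by drawing $X$, given $U$, from $\pi_{\eta,\zeta_t}(dx|Y_t)$.

So $t\mapsto C(\eta,\zeta_t)$ is finite and convex, with subgradient $\mathbb E[m_{\eta,\zeta_t}(Y_t)\cdot(Y_1-Y_0)]$. The four $C$-terms of Lemma 5 therefore add up to
$$\int_0^1\mathbb E\big[(m_{\rho,\zeta_t}-m_{\mu,\zeta_t})(Y_t)\cdot(Y_1-Y_0)\big]dt\le\sqrt{2H(\rho|\mu)}\;W_2(\nu,\nu'),$$
by Cauchy–Schwarz and Lemma 6. Finally, $H(\rho|\mu)\le H(\nu|\nu')$. ∎

## 4. Stability up to an additive constant

Suppose for the moment that $\nu$ has finite support $\{y_1,\dots,y_N\}$, and identify measures on this set with vectors. For a probability vector $\lambda$, put
$$\omega_\lambda(i)=1+\log_+\frac{\lambda_i}{\nu_i},\qquad\Omega(\lambda)=\sum_i\lambda_i\,\omega_\lambda(i).$$
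Then $1+H(\lambda|\nu)\le\Omega(\lambda)\le2+H(\lambda|\nu)$. For $m\ge1$, the bound $1+\log m\le m$ shows that
$$\beta\le m\lambda\quad\Longrightarrow\quad\omega_\beta\le m\,\omega_\lambda\ \text{ and }\ \Omega(\beta)\le m^2\,\Omega(\lambda).\tag{4}$$

Abbreviate $\pi_\lambda=\pi_{\mu_0,\lambda}$. Say that $\nu$ has property $(S_K)$ if, for all probability vectors $\beta,\lambda$ with $\lambda$ strictly positive,
$$H(\pi_\beta|\pi_\lambda)\le K\big[H(\beta|\lambda)+\Omega(\beta)+\Omega(\lambda)\big].$$

**Lemma 7.** *Let $\nu$ be any measure satisfying the Assumption. There are Borel maps $q_j$ with finite range such that $q_j(y)\to y$ for $\nu$-a.e. $y$, and each $\bar\nu=(q_j)_\#\nu$ has property $(S_K)$ with $K=6(1+\kappa)$.*

*Proof.* **Case (A).** Here $\kappa=\sigma(\nu)$. We may assume $\kappa>0$, since otherwise $\nu$ is a point mass. We first show that
$$W_2^2(\lambda,\nu)\le16\kappa^2\big(1+H(\lambda|\nu)\big)\quad\text{for all }\lambda.\tag{5}$$
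Inequalities of this form are due to Gozlan, Roberto and Samson [12]. We include a proof.

Let $\nu(E)\ge\frac12$, let $d_E$ be the distance to $E$, and let $m=\int d_E\,d\nu$. Since $\operatorname{Var}_\nu d_E\le\kappa^2$, Cauchy–Schwarz gives $m^2\le\frac12\int d_E^2\,d\nu\le\frac12(m^2+\kappa^2)$. So $m\le\kappa$ and $\int d_E^2\,d\nu\le2\kappa^2$. Averaging the definition of $\sigma(\nu)$ over $t\sim N(0,1/(2\kappa^2))$ gives $\int e^{(d_E-m)^2/4\kappa^2}d\nu\le\sqrt2$. The entropy inequality then yields
$$\int d_E^2\,d\lambda\le\kappa^2\big(8H(\lambda|\nu)+5\big).$$

Now let $f,h$ be bounded and continuous with $f(y)-h(y')\le|y-y'|^2$. Put $\chi(z)=\inf_{y'}\{h(y')+2|z-y'|^2\}$. Then
$$f(y)\le\chi(z)+2|y-z|^2,\qquad h(y)\ge\chi(z)-2|y-z|^2$$
for all $y,z$. Let $c$ be a $\nu$-median of $\chi$, and set $E=\{\chi\le c\}$ and $E'=\{\chi\ge c\}$. Then $f\le c+2d_E^2$ and $h\ge c-2d_{E'}^2$. Hence $\int f\,d\lambda-\int h\,d\nu\le\kappa^2(16H(\lambda|\nu)+14)$, and Kantorovich duality gives (5).

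Let $q_j$ be the projection onto the ball of radius $j$, followed by rounding to a finite $\frac1{2j}$-net of that ball. Then $|q_j(y)-q_j(y')|\le|y-y'|+1$. Any $\lambda\ll\bar\nu$ is the image under $q_j$ of $(\frac{d\lambda}{d\bar\nu}\circ q_j)\,\nu$, whose entropy relative to $\nu$ is $H(\lambda|\bar\nu)$. With $\Omega$ defined relative to $\bar\nu$, (5) therefore gives
$$W_2(\lambda,\bar\nu)\le(4\kappa+1)\sqrt{\Omega(\lambda)}.$$
Combine (1), the triangle inequality for $W_2$, and $\sqrt{2H\Omega}\le H/2+\Omega$. This proves $(S_K)$ with $K=4\kappa+2$.

**Case (B).** Partition the ball of radius $j$ into finitely many Borel cells of diameter at most $1/j$, and take its complement as one more cell. Let $q_j$ send each cell to a point of that cell at which $b$ is at most 1 plus its infimum over the cell. Then $\int e^b\,d\bar\nu\le e^2$. The entropy inequality gives
$$\int a\,d\eta\le1+H(\eta|\mu_0),\qquad\int b\,d\zeta\le2\,\Omega(\zeta).$$
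Also $|C(\eta,\zeta)|\le\kappa(\int a\,d\eta+\int b\,d\zeta)$, where the lower bound on $C$ comes from the product coupling.

Apply Lemma 5 with first marginal $\mu_0$. The measure $\rho$ is at most a constant times $\mu_0$, so it lies in $\mathcal P_2$. We obtain
$$H(\pi_\beta|\pi_\lambda)\le H(\beta|\lambda)+2\kappa\big[2+H(\beta|\lambda)+2\Omega(\beta)+2\Omega(\lambda)\big].$$
Since $\Omega\ge1$, this proves $(S_K)$ with $K=1+6\kappa$. ∎

## 5. Self-improvement to a spectral gap

Let $\nu$ have finite support. For $g,f\in\mathbb R^N$, define
$$\Phi_g(x)=\log\sum_ie^{x\cdot y_i+g_i},\qquad k_g(x,i)=e^{x\cdot y_i+g_i-\Phi_g(x)},$$
$$\lambda_g(i)=\int k_g(x,i)\,\mu_0(dx),\qquad\mathcal E_g(f)=\int\operatorname{Var}_{k_g(x,\cdot)}(f)\,\mu_0(dx).$$
The measure $\mu_0(dx)k_g(x,i)$ is Gibbs, so it equals $\pi_{\lambda_g}$.

The function $k_g(x,i)e^{-V(x)}$ is jointly log-concave in $(x,g)$. By Prékopa's theorem, integrating out $x$ preserves log-concavity. Thus
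$$g\mapsto\log\lambda_g(i)\ \text{ is concave, for each }i.\tag{6}$$

**Proposition 8.** *Suppose $\nu$ has property $(S_K)$. For all $g,f\in\mathbb R^N$, with $\lambda=\lambda_g$,*
$$\min_{c\in\mathbb R}\sum_i(f_i-c)^2\frac{\lambda_i}{\omega_\lambda(i)}\le200\,K\,\Omega(\lambda)\,\mathcal E_g(f).$$

*Proof.* Write $\omega=\omega_\lambda$ and $\Omega=\Omega(\lambda)$. Let $c$ be a $\lambda$-median of $f$. Since $\operatorname{Var}f\ge\operatorname{Var}(f-c)_++\operatorname{Var}(f-c)_-$ under any probability measure, it suffices to treat functions supported in a nonempty set $A$ with $\lambda(A)\le\frac12$. For such a set, put
$$\gamma=\min\Big\{\mathcal E_g(u):\ u=0\text{ off }A,\ \sum_iu_i^2\lambda_i/\omega_i=1\Big\}.$$
We must show that $200K\Omega\gamma\ge1$.

*Step 1: the slowest mode.* Since $\mathcal E_g(|u|)\le\mathcal E_g(u)$, there is a minimizer $u\ge0$. The derivative of $\log\lambda_g(i)$ in the direction $u$ is
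$$(\mathcal Lu)_i=\frac1{\lambda_i}\int k_g(x,i)\Big(u_i-\sum_jk_g(x,j)u_j\Big)\mu_0(dx).$$
The operator $\mathcal L$ is self-adjoint on $\ell^2(\lambda)$, with quadratic form $\mathcal E_g$. The Euler–Lagrange equation gives $(\mathcal Lu)_i=\gamma u_i/\omega_i$ on $A$. Off $A$ we have $u_i=0$, so $(\mathcal Lu)_i\le0$. By (6), for all $t\ge0$ and all $i$,
$$\lambda_{g+tu}(i)\le\lambda_i\exp(\gamma tu_i/\omega_i).\tag{7}$$

*Step 2: amplification.* As $t\to\infty$, $\lambda_{g+tu}(A)\to1$. Choose $t>0$ with $\lambda_{g+tu}(A)=\frac34$, and set
$$v=tu,\qquad\lambda'=\lambda_{g+v},\qquad S=\sum_iv_i\lambda'_i>0.$$
Pinsker's inequality and (7) give
$$\tfrac18\le H(\lambda'|\lambda)\le\gamma S.\tag{8}$$
By (7), $\omega_{\lambda'}\le\omega+\gamma v$. At each $i$, either $\omega_i\le\gamma v_i$, or else (7) gives $\lambda_i'\le e\lambda_i$. Hence
$$\Omega(\lambda')\le e\,\Omega+2\gamma S.\tag{9}$$
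Let $\beta=4\lambda'\mathbf 1_{A^c}$, a probability vector. By (7), $\beta\le4\lambda$. Using (4),
$$H(\beta|\lambda')=\log4,\qquad\Omega(\beta)\le16\,\Omega.\tag{10}$$

*Step 3: applying $(S_K)$.* The logarithm of $d\pi_{\lambda'}/d\pi_\lambda$ is $v_i-w(x)$, where $w=\Phi_{g+v}-\Phi_g$ is bounded. Since $v$ vanishes on the support of $\beta$,
$$H(\pi_{\lambda'}|\pi_\lambda)=S-\int w\,d\mu_0,\qquad H(\pi_\beta|\pi_{\lambda'})=H(\pi_\beta|\pi_\lambda)+\int w\,d\mu_0.$$
Add these identities, apply $(S_K)$ twice, and use (8)–(10):
$$\begin{aligned}S&\le H(\pi_{\lambda'}|\pi_\lambda)+H(\pi_\beta|\pi_{\lambda'})\\&\le K\big[\gamma S+\log4+17\,\Omega+2\,\Omega(\lambda')\big]\\&\le K\big[5\gamma S+24\,\Omega\big].\end{aligned}$$
By (8), $1\le8\gamma S$. So $S\le K(5+192\,\Omega)\gamma S\le200K\Omega\gamma S$. Divide by $S$. ∎

## 6. Proof of Theorem 2

We may assume $J(\nu,\nu')<\infty$, so that $\nu$ and $\nu'$ are equivalent. Their images under the maps $q_j$ of Lemma 7 converge weakly to $\nu$ and $\nu'$. Taking images does not increase $J$. The Gibbs couplings converge weakly, and $H$ is jointly lower semicontinuous.

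It therefore suffices to treat a finitely supported $\nu$ with property $(S_K)$ and a strictly positive probability vector $\nu'$. We show that
$$H(\pi_{\mu,\nu}|\pi_{\mu,\nu'})\le1200\,KM^5J,\qquad J=J(\nu,\nu').\tag{11}$$

Define $\lambda^\mu_g$ and $\mathcal E^\mu_g$ as in Section 5, with $\mu$ in place of $\mu_0$. The kernel $k_g$ is unchanged, so these are within a factor $M$ of $\lambda_g$ and $\mathcal E_g$. By (4) and Proposition 8, with $\lambda=\lambda_g^\mu$,
$$\min_c\sum_i(f_i-c)^2\frac{\lambda_i}{\omega_\lambda(i)}\le200\,KM^5\,\Omega(\lambda)\,\mathcal E_g^\mu(f).\tag{12}$$
Here a factor $M^2$ comes from the weights, another $M^2$ from $\Omega$, and $M$ from the form.

The function $F(g)=\int\Phi_g\,d\mu$ is smooth. Its gradient is $\lambda^\mu_g$, and its Hessian $\mathcal E^\mu_g$ is positive definite modulo constants. Every strictly positive probability vector equals $\lambda^\mu_g$ for some $g$, by existence of the Gibbs coupling. So $g\mapsto\lambda_g^\mu$ is a diffeomorphism from $\mathbb R^N$ modulo constants onto the open simplex.

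Choose a smooth path $g_t$, $t\in[0,1]$, with
$$\lambda^\mu_{g_t}=\lambda^t:=\nu+t\Delta,\qquad\Delta=\nu'-\nu.$$
Put
$$D(t)=H(\pi_{\mu,\nu}|\pi_{\mu,\lambda^t})=F(g_t)-F(g_0)-\langle g_t-g_0,\nu\rangle.$$

**Case $J\le1$.** Differentiation gives $D'(t)=t\langle\dot g_t,\Delta\rangle$ and $\mathcal E^\mu_{g_t}(\dot g_t)=\langle\dot g_t,\Delta\rangle$. By convexity of entropy, $\Omega(\lambda^t)\le3$. Set $P=600KM^5$. Since $\sum_i\Delta_i=0$, Cauchy–Schwarz and (12) give
$$\langle\dot g_t,\Delta\rangle^2\le P\,\langle\dot g_t,\Delta\rangle\sum_i\frac{\Delta_i^2\,\omega_{\lambda^t}(i)}{\lambda_i^t}.$$
Let $r_i=\nu_i'/\nu_i$. We have $\omega_{\lambda^t}(i)\le1+\log_+r_i$ and
$$\int_0^1\frac{t(r-1)^2}{1+t(r-1)}\,dt=r-1-\log r.$$
Therefore
$$\begin{aligned}D(1)&\le P\sum_i\nu_i(1+\log_+r_i)(r_i-1-\log r_i)\\&\le P\Big[H(\nu|\nu')+\sum_i\nu_i(r_i-1)\log r_i\Big]\le2PJ.\end{aligned}$$

**Case $J>1$.** Put $\beta=\lambda_{g_0}$ and $\lambda=\lambda_{g_1}$. These are within a factor $M$ of $\nu$ and $\nu'$ respectively. Hence
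$$H(\beta|\lambda)\le M\sum_i\nu_i\Big(2\log M+\log_+\frac{\nu_i}{\nu'_i}\Big)\le M(2\log M+1+J)\le2M^2J.$$
By (4), $\Omega(\beta)\le M^2$ and $\Omega(\lambda)\le M^2(2+J)\le3M^2J$. Property $(S_K)$ now gives
$$D(1)=\int H\big(k_{g_0}(x,\cdot)\,\big|\,k_{g_1}(x,\cdot)\big)\,\mu(dx)\le M\,H(\pi_\beta|\pi_\lambda)\le6KM^3J.$$

This proves (11), and with it Theorems 2 and 1. ∎

## 7. Proof of Theorem 4

We return to general $\varepsilon$, with $d=1$. Let $(X,Y)\sim\pi^\star$. The iterates can be written as
$$\pi^{n+1/2}=e^{g_n(y)-Wg_n(x)}\pi^\star,\qquad\pi^{n+1}=e^{g_{n+1}(y)-Wg_n(x)}\pi^\star,$$
where $g_{n+1}=Tg_n$ and
$$Wg(x)=\log\mathbb E[e^{g(Y)}|X=x],\qquad Tg(y)=-\log\mathbb E[e^{-Wg(X)}|Y=y].$$
For the standard initialization, $g_0(y)=(\psi(y)-y^2/2)/\varepsilon$, where $\psi$ is the second potential of $\pi^\star$.

**Proof of (a).** This calculation is a variant of [3, Theorem 1.3]. The plan $\pi^\star$ is Gaussian, with correlation $\varrho\in(0,1)$ determined by $1-\varrho^2=\varepsilon\varrho/\kappa$. Take $\pi^0\propto e^y\pi^\star$. Then $g_n(y)=\varrho^{2n}y$ up to a constant. The conditional laws of $x$ given $y$ under $\pi^{n+1}$ and $\pi^\star$ differ by a translation proportional to $\varrho^{2n}$. So $\delta_{n+1}=c\varrho^{4n}$ with $c>0$, and $\varrho^4\ge1-2\varepsilon/\kappa$. ∎

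For the other parts, $\nu$ has masses $p_k>0$ at points $y_0<y_1<\cdots$. For $k\ge1$, put $h_k(x)=\mathbb P(Y\ge y_k|X=x)$ and
$$\theta_k=\mathbb E[1-h_k(X)|Y=y_k]+\mathbb E[h_k(X)|Y=y_{k-1}].$$
Conditioning on $X$ shows that
$$\theta_k\le(p_k^{-1}+p_{k-1}^{-1})\,\mathbb E[h_k(X)(1-h_k(X))].\tag{13}$$

**Lemma 9.** *If $g_0$ is strictly decreasing on the support of $\nu$, then $\liminf_n\delta_n^{1/n}\ge1-4\theta_k$ for every $k\ge1$.*

*Proof.* Fix $k$. We may assume $\theta_k<\frac14$. Write $h=h_k$.

We first note a comparison principle: if $g-\tilde g$ is nonincreasing, then so is $Tg-T\tilde g$. Indeed, $e^{Wg(x)-W\tilde g(x)}$ is the mean of $e^{g-\tilde g}$ under a law proportional to $e^{xy/\varepsilon}m(dy)$, with $m$ independent of $x$. These laws increase stochastically in $x$, so $Wg-W\tilde g$ is nonincreasing. In the same way, $e^{T\tilde g(y)-Tg(y)}$ is the mean of the nondecreasing function $e^{W\tilde g-Wg}$ under laws that increase stochastically in $y$. This proves the principle. Since $T0=0$, every $g_n$ is nonincreasing.

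Put $z=z_n=\min\{1,\ g_n(y_{k-1})-g_n(y_k)\}$ and $\tilde g=-z\mathbf 1_{[y_k,\infty)}$. Then $g_n-\tilde g$ is nonincreasing. Using $e^z-1\le2z$,
$$W\tilde g=-z+\log\big(1+(e^z-1)(1-h)\big)\le-z+2z(1-h),$$
$$e^{-W\tilde g}\le\mathbb E[e^{-\tilde g(Y)}|X=\cdot\,]\le1+2zh.$$
The first bound and Jensen's inequality give $T\tilde g(y_k)\le-z+2z\,\mathbb E[1-h(X)|Y=y_k]$. The second gives $T\tilde g(y_{k-1})\ge-2z\,\mathbb E[h(X)|Y=y_{k-1}]$. By the comparison principle,
$$z_{n+1}\ge(1-2\theta_k)z_n.$$

It remains to bound $\delta_n$ below in terms of $z_n$. Let $a(x),b(x)>0$ be the conditional probabilities of $y_{k-1},y_k$ given $x$ under $\pi^\star$. Let $a',b'$ be those under $\pi^{n+1/2}$, and let $\xi(x)$ be the total variation distance between the two conditional laws. Then
$$a(b-\xi)\le ab'\le e^{-z}a'b\le e^{-z}(a+\xi)b,$$
so $\xi\ge(1-e^{-z})ab\ge zab/2$. Pinsker's inequality gives
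$$\delta_n\ge\delta_{n+1/2}\ge2\int\xi^2d\mu\ge c\,(1-2\theta_k)^{2n}$$
with $c>0$. ∎

**Proof of (b).** Set $y_0=L_0=0$. For $k\ge1$, choose $y_k\ge2y_{k-1}$ so large that
$$L_k:=\frac{y_k^2}{9k}\ge\max\{L_{k-1}+2,\ \Theta(y_k)+k\}.$$
Put $p_k=e^{-L_k}$ for $k\ge1$, and place the remaining mass at $0$. Then $\nu\in\mathcal P_2$ and $\int e^{\Theta(|y|)}d\nu<\infty$. The $p_k$ decrease, and $\mathbb P(Y\ge y_k)\le2p_k$.

Since $X$ is standard Gaussian, $\mathbb E[X|E]\le\sqrt{2\log(1/\mathbb P(E))}$ for every event $E$ of positive probability. Let $d_k=y_k-y_{k-1}\ge y_k/2$. Apply Jensen's inequality to the identity $e^{(\psi(y_{k-1})-\psi(y_k))/\varepsilon}=\mathbb E[e^{-d_kX/\varepsilon}|Y=y_k]$. This gives
$$\psi(y_k)-\psi(y_{k-1})\le d_k\sqrt{2L_k}<\tfrac12d_ky_k\le\tfrac12(y_k^2-y_{k-1}^2).$$
So $g_0$ is strictly decreasing.

Next,
$$h_k'(x)=\varepsilon^{-1}\operatorname{Cov}(Y,\mathbf 1_{Y\ge y_k}|X=x)\ge\varepsilon^{-1}d_k\,h_k(x)(1-h_k(x)).$$
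Gaussian integration by parts gives $\mathbb E\,h_k'(X)=\mathbb E[X\mathbf 1_{Y\ge y_k}]\le2p_k\sqrt{2L_k}$. By (13),
$$\theta_k\le4\varepsilon\sqrt{2L_k}/d_k\le4\varepsilon/\sqrt k\longrightarrow0.$$
Lemma 9 and $\delta_n\le\delta_0$ give $\delta_n^{1/n}\to1$. ∎

**Proof of (c).** Take $\mu=\nu$ with $y_k=2^{k+1}$ and $p_k\propto e^{-y_k^2}$. By uniqueness, $\pi^\star$ is symmetric. So there are $v_k>0$ with
$$\pi^\star(y_j,y_k)=v_jv_k\sqrt{p_jp_k}\;e^{-(y_j-y_k)^2/2\varepsilon}.$$
Here $v_k^2=\mathbb P(X=y_k|Y=y_k)\le1$. For $j\ne k$ we have $|y_j-y_k|\ge\frac12\max(y_j,y_k)$. When $\varepsilon\le1/12$, the marginal constraint therefore gives
$$1-v_k^2\le\sum_{j\ne k}e^{y_k^2/2-6(y_j-y_k)^2}\le\sum_{j\ne k}e^{-\max(y_j,y_k)^2}=:\eta_k.$$
We have $\eta_k\le\frac12$ and $\eta_k\to0$.

Now $e^{g_0(y_k)}\propto\sqrt{p_k}/v_k$. The ratio of consecutive terms is at most $\sqrt2\,e^{-6}$, so $g_0$ is strictly decreasing. Finally,
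$$\theta_k\le(1-v_k^4)+(1-v_{k-1}^4)\le2\eta_k+2\eta_{k-1}\longrightarrow0.$$
Lemma 9 concludes the proof. ∎

**Proof of (d).** Let $\mu$ have density $\frac{1+s}2|x|^s$ on $[-1,1]$. The reciprocal of this density is integrable. By Cauchy–Schwarz, $(\operatorname{osc}f)^2\le C\int|f'|^2d\mu$, so $\mu$ satisfies a Poincaré inequality.

Let $\nu$ be uniform on $\{0,1\}$. By symmetry of $\mu$, $h_1(x)=(1+e^{-x/\varepsilon})^{-1}$ and $\psi(0)=\psi(1)$. So $g_0$ is strictly decreasing. By (13),
$$\theta_1\le4(1+s)\int_0^\infty x^se^{-x/\varepsilon}dx\le8\varepsilon^{1+s}.$$
Apply Lemma 9. ∎
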